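\documentclass[11pt, reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsthm, mathtools, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\rk}{\operatorname{r}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Relations between the rank and the normal rank]
{Abelian subgroups of finite $p$-groups: relations\\ between the rank and the normal rank}
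\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the rank of a finite $p$-group is not bounded by any linear function of its normal rank. For every prime $p$ and every large $k$ we construct a $p$-group whose abelian normal subgroups have order at most $p^k$, and which contains an elementary abelian subgroup of rank $(\frac1{16}-o(1))k^2$. This answers in the negative two questions of Halasi, Podoski, Pyber and Szab\'o, and shows that the quadratic upper bounds of Thompson and MacWilliams have the right order of magnitude. A quadratic gap occurs as soon as $k\ge 30p$, and it also occurs among groups of class at most $p+3$.

Our groups are extensions of the multiplicative group of a brace by a cyclic group $C$. As is also done for Del Corso's module braces, we measure the additive group by its rank over a ring larger than $\Z$, here $\F_p[C]$. This smaller rank governs the number of candidates for an abelian normal subgroup, and a random choice of the brace rules out all the large ones.
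\end{abstract}

\maketitle

\section{Introduction}

The \emph{rank} $\rk(G)$ of a finite $p$-group $G$ is the largest number of generators needed by an abelian subgroup of $G$. The \emph{normal rank} $\nr(G)$ is defined in the same way, allowing only abelian normal subgroups. Clearly $\nr(G)\le\rk(G)$, and it is a classical problem to understand how far apart these numbers can be.

The known upper bounds are quadratic. Assume that $\nr(G)\le k$. For $p$ odd, Thompson proved that every subgroup of $G$ can be generated by $k(k+1)/2$ elements (see \cite[III.12.3]{Hup67}), and MacWilliams lowered this number to $k(k+4)/4$ in \cite[Theorem~B]{Pat74}. For $p=2$, Halasi, Podoski, Pyber and Szab\'o obtained the bound $k^2/4+2k$ in \cite[Theorem~1.7]{HPPS23}.

Part of the literature is devoted to conditions under which there is no gap at all. Alperin and Glauberman \cite{AG98} proved that $\rk(G)=\nr(G)$ if $G$ has class at most $p$. They also proved that, if $p$ is odd and $p>4n-7$, a $p$-group with an elementary abelian subgroup of rank $n$ has a normal one. In a metabelian $p$-group, some abelian subgroup of maximal order is normal \cite{Gil70}.

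Another part concerns examples. Groups with a gap were found by Alperin (see \cite{Alp65} and \cite[p.~349]{Hup67}) and by Glauberman \cite{Gla97, Gla01}. For $p=5$, the least order at which a gap occurs was determined very recently in \cite{GCL26}. To our knowledge, all the known gaps are linear, the standard example being a direct power of the dihedral group of order $16$, for which $\rk(G)=2\nr(G)$. This led to the following questions \cite[Questions~3.9 and~3.11]{HPPS23}.
\begin{enumerate}[label=(\Alph*)]
\item If $\nr(G)\le k$, is $\rk(G)\le 2k$?
\item If every abelian normal subgroup of $G$ has order at most $p^k$, does every abelian subgroup have order at most $p^{2k}$?
\end{enumerate}
The authors of \cite{HPPS23} regard some linear bound in (A) as quite possible, and as evidence they prove such a bound for the Frattini subgroup of an abelian subgroup.

In this paper we answer both questions in the negative, for every prime, and we show that the true order of growth is quadratic.

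The theory of braces has a small rank theorem of its own. If the additive group of a brace of $p$-power order has rank less than $p-1$, then the additive and the multiplicative groups have equally many elements of each order (\cite{FCC12}, \cite{Bac16}). Del Corso \cite{DC22} showed that, in the presence of a suitable ring of scalars $D$, the relevant quantity is the rank over $D$, which may be a small fraction of the rank over $\Z$. We do not apply her theorem, but a rank over a larger ring also appears in our argument, which builds on Ol'shanskii's probabilistic construction \cite{Ols78} of groups of class two with small abelian subgroups.

Ol'shanskii's argument runs through all the subgroups of an elementary abelian group $M$, whose number depends on the $\Z$-rank of $M$. If a cyclic $p$-group $C$ acts on $M$, the normal subgroups of the resulting extension only give rise to $\F_p[C]$-submodules, and the number of these depends on the rank of $M$ over $\F_p[C]$. They are so few that a random commutator map is non-zero on all the large ones, even after it has been forced to vanish on a subspace of about half the dimension of $M$.

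The use of random alternating maps is due to Ol'shanskii. The use of an automorphism that moves the large abelian subgroups of a normal subgroup is in the spirit of the examples of Alperin and Glauberman. Our contribution is the way the two are combined, and the count over $\F_p[C]$.
\medskip

The paper is organized as follows.

In Section~\ref{sec:tools} we fix the notation on braces, and we prove two elementary lemmas on the rank over $\F_p[C]$.

In Section~\ref{sec:construction} we attach a brace, and then a $p$-group, to a bilinear map on an $\F_p[C]$-module. We describe the abelian subgroups we are interested in, and we give the two families of examples used later.

Section~\ref{sec:main} contains the main results. It opens with Theorem~\ref{teo:main}, whose proof is given in Section~\ref{sec:proof}, and which has the following consequence (Corollary~\ref{cor:asymptotic}).

\begin{theo*}
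Let $p$ be a prime and let $\epsilon>0$. For every sufficiently large $k$ there is a finite $p$-group $G$ such that every abelian normal subgroup of $G$ has order at most $p^k$, and
$$\rk(G)\ge\Bigl(\frac1{16}-\epsilon\Bigr)k^2.$$
\end{theo*}

In the same section we show that a rank larger than $k^2/30$ occurs for all $k\ge30p$, and that a quadratic gap occurs in class at most $p+3$. Hence both theorems of Alperin and Glauberman fail badly not far from their range of validity. We also show that the exponent $2$ in the Chermak--Delgado bound for the index of an abelian normal subgroup is optimal among $p$-groups, for each $p$.

\section{Braces and ranks over a ring of scalars}
\label{sec:tools}

Throughout the paper $p$ is a prime, all vector spaces are finite dimensional over $\F_p$, and $\dim$ denotes the dimension over $\F_p$, that is, the $\Z$-rank.

\subsection{Braces}

A \emph{brace} \cite{Rum07} is an abelian group $(N,+)$ with a second group operation $\circ$ such that, for each $a\in N$, the map
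$$\gamma_a\colon b\mapsto -a+a\circ b$$
is an automorphism of $(N,+)$. The map $a\mapsto\gamma_a$ is the \emph{gamma function} of the brace, and $(N,\circ)$ is its \emph{multiplicative group}. A brace is \emph{trivial} if its two operations agree. If $(N,+)$ is a module over a ring $R$ and all the $\gamma_a$ are $R$-linear, $N$ is called an \emph{$R$-brace} \cite{DC22}.

Every nilpotent ring $N$ is a brace under $a\circ b=a+b+ab$. Every automorphism of the ring is an automorphism of $(N,\circ)$.

\subsection{The ring of scalars}

Let $q>1$ be a power of $p$, and let $C=\langle\sigma\rangle$ be a cyclic group of order $q$. We put
$$\delta=\sigma-1,\qquad R=\F_p[C]=\F_p[\delta]/(\delta^q).$$
Since $R$ is a quotient of a principal ideal domain, a finite $R$-module $U$ is a direct sum of indecomposable cyclic modules $R/\delta^jR$, with $1\le j\le q$. As in \cite[Section~4]{DC22}, we call the number of summands the \emph{$R$-rank} of $U$, and denote it by $\rank_RU$.

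For a vector space $V$, we write $V^q$ for the space of the tuples $x=(x_j)_{j\in\Z/q\Z}$ with entries in $V$. It is an $R$-module under the shift $(\sigma x)_j=x_{j+1}$, and it is free of rank $\dim V$.

The next lemma plays the role of \cite[Lemma~4.5]{DC22}.

\begin{lemma}
\label{lemma:rank}
Let $U$ be a finite $R$-module.
\begin{enumerate}[label=(\roman*)]
\item $\rank_RU=\dim U/\delta U=\dim\ker(\delta|_U)$. In particular, the $R$-rank does not increase on passing to submodules or quotients.
\item If $\delta^cU=0$, then $\dim U\le c\cdot\rank_RU$. If $U$ is free, then $\dim U=q\cdot\rank_RU$.
\end{enumerate}
\end{lemma}
\begin{proof}
The displayed relations are clear for the modules $R/\delta^jR$, and all the terms are additive on direct sums. The kernel of $\delta$ can only decrease on passing to a submodule, and its cokernel on passing to a quotient.
\end{proof}

The following bound depends on the $R$-rank only, and not on $q$.

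\begin{lemma}
\label{lemma:count}
A finite $R$-module $U$ of $R$-rank $u$ has at most $p^{ud}$ submodules of dimension~$d$.
\end{lemma}
\begin{proof}
We argue by induction on $d$, the case $d=0$ being trivial. Let $Y$ be a submodule of dimension $d\ge1$. Since $\delta$ is nilpotent, $\delta Y$ is contained in a hyperplane $Y'$ of $Y$. Then $Y'$ is a submodule of dimension $d-1$, and $Y/Y'$ is a line in the kernel of $\delta$ on $U/Y'$. By Lemma~\ref{lemma:rank} this kernel has dimension at most $u$, so each $Y'$ accounts for at most $p^u$ submodules $Y$.
\end{proof}

\section{Braces with a cyclic group of operators}
\label{sec:construction}

Let $M$ be a finite $R$-module, let $W$ be a vector space of dimension $s$, and let
$$b\colon M\times M\to W$$
be an $\F_p$-bilinear map. No compatibility between $b$ and $\sigma$ is required. We put $Z=W^q$, and we define $\mu\colon M\times M\to Z$ by
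$$\mu(x,y)_i=b(\sigma^ix,\sigma^iy),\qquad i\in\Z/q\Z.$$
By the definition of the shift,
\begin{equation}
\label{eq:equivariant}
\mu(\sigma x,\sigma y)=\sigma\mu(x,y).
\end{equation}

The product $(x,z)(y,w)=(0,\mu(x,y))$ makes $N=M\oplus Z$ into a ring with $N^3=0$. In the associated brace we have
\begin{equation}
\label{eq:circ}
(x,z)\circ(y,w)=(x+y,\ z+w+\mu(x,y)).
\end{equation}
We denote by $P$ the multiplicative group $(N,\circ)$. The projection $P\to M$ is a homomorphism with central kernel $Z$, so $P$ has class at most two, and
\begin{equation}
\label{eq:comm}
(x,z)\circ(y,w)=(y,w)\circ(x,z)\circ(0,\mu(x,y)-\mu(y,x)).
\end{equation}
By \eqref{eq:equivariant}, the map $(x,z)\mapsto(\sigma x,\sigma z)$ is an automorphism of the ring $N$, and hence of $P$.

\begin{definition}
\label{def:group}
We denote by $G(M,b)$ the semidirect product $P\rtimes C$. We put
$$\omega(x,y)=b(x,y)-b(y,x),$$
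and we say that a subspace $U$ of $M$ is \emph{isotropic} if $\omega$ vanishes on $U\times U$.
\end{definition}

The next proposition contains the asymmetry on which the paper rests: abelian subgroups come from subspaces, while abelian normal subgroups come from submodules.

\begin{prop}
\label{prop:abelian}
Let $G=G(M,b)$.
\begin{enumerate}[label=(\roman*)]
\item Let $X$ be a subspace of $M$ such that $b(\sigma^ix,\sigma^iy)=0$ for all $x,y\in X$ and all $i$. Then $X\oplus Z$ is an elementary abelian normal subgroup of $P$, of rank $\dim X+qs$.
\item Let $A$ be an abelian normal subgroup of $G$, and let $U$ be the image of $A\cap P$ in $M$. Then $U$ is an isotropic $R$-submodule of $M$, and $|A\cap P|\le p^{\dim U+qs}$.
\item If, in (ii), $A$ is not contained in $P$, then $U\supseteq(\tau-1)M$ for some $1\ne\tau\in C$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The map $\mu$ vanishes on $X\times X$, so by \eqref{eq:circ} the operations $+$ and $\circ$ agree on $X\oplus Z$. This subgroup contains $Z$, so it is normal in $P$.

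(ii) $U$ is a subgroup of $M$, and it is $\sigma$-invariant since $A\cap P$ is normal in $G$. Hence it is a submodule. If $x,y\in U$, then $\mu(x,y)=\mu(y,x)$ by \eqref{eq:comm}, and the component of index $0$ of this equality reads $\omega(x,y)=0$. The bound follows from $|Z|=p^{qs}$.

(iii) Let $g\in A$ have image $\tau\ne1$ in $C$. For $h=(x,0)\in P$, the commutator $ghg^{-1}h^{-1}$ lies in $A\cap P$, and its image in $M$ is $(\tau-1)x$.
\end{proof}

\begin{lemma}
\label{lemma:class}
If $\delta^cM=0$, then $G(M,b)$ has nilpotency class at most $\max\{2c,\,q+1\}$.
\end{lemma}
\begin{proof}
Put $M_j=\delta^{j-1}M$ for $j\ge1$. Put $Z_1=Z$ and, for $j\ge2$,
$$Z_j=\delta^{j-2}Z+\sum_{i+l\ge j}\mu(M_i,M_l),$$
where $\mu(M_i,M_l)$ denotes the span of the values. By \eqref{eq:equivariant},
$$\delta\mu(x,y)=\mu(\delta x,y)+\mu(x,\delta y)+\mu(\delta x,\delta y),$$
so $\delta Z_j\subseteq Z_{j+1}$ for all $j$. By \eqref{eq:circ} and \eqref{eq:comm}, $P_j=M_j\oplus Z_j$ is a $\sigma$-invariant subgroup of $P$ with $[P_j,P]\subseteq Z_{j+1}$. Moreover,
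$$(\sigma x,\sigma z)=(x,z)\circ(\delta x,\ \delta z-\mu(x,\delta x)),$$
and the last factor lies in $P_{j+1}$ whenever $(x,z)\in P_j$.

Therefore the $P_j$ are normal in $G=G(M,b)$, and $P_j/P_{j+1}$ is central in $G/P_{j+1}$. Since $P_1=P$ and $C$ is cyclic, $G/P_2$ is abelian. Hence, for $j\ge2$, the $j$-th term of the lower central series of $G$ lies in $P_j$. Finally, $P_j=0$ as soon as $j\ge2c+1$ and $j\ge q+2$.
\end{proof}

\begin{remark}
\label{rem:notRbrace}
The additive group of $N$ is an $R$-module, and $\gamma_{\sigma a}=\sigma\gamma_a\sigma^{-1}$ for all $a\in N$. We do not ask that $N$ be an $R$-brace, and for our purpose it must not be one. Indeed, if $\mu(x,\sigma y)=\sigma\mu(x,y)$ for all $x,y$, then \eqref{eq:equivariant} gives $\mu(\delta x,y)=0$, and $\delta M\oplus Z$ is a large abelian normal subgroup. What our setting shares with module braces is the $R$-rank, here a measure of the invariant subgroups.
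\end{remark}

We shall use two families of pairs $(M,b)$.

\begin{example}
\label{ex:cycle}
Let $V$ be a vector space of dimension $n$, and let $M=V^q$. Given bilinear maps $\beta_j\colon V\times V\to W$, for $j\in\Z/q\Z$, we put
$$b(x,y)=\sum_{j\in\Z/q\Z}\beta_j(x_j,y_{j+1}).$$
The subset $J=\{0,2,\dots,2\lfloor q/2\rfloor-2\}$ of $\Z/q\Z$ contains no two consecutive residues. Let $X$ be the space of the tuples supported on $J$. For $x,y\in X$, every term of
$$b(\sigma^ix,\sigma^iy)=\sum_j\beta_j(x_{i+j},y_{i+j+1})$$
is zero. So, whatever the $\beta_j$ are, Proposition~\ref{prop:abelian}(i) applies to $X$, and $\dim X=\lfloor q/2\rfloor n$.
\end{example}

\begin{example}
\label{ex:poly}
Let $p$ be odd, $q=p$ and $e=(p+1)/2$, so that $2\le e\le p-1$. Let $V$ be a vector space of dimension $n$, and let $M$ be the space of the polynomials $x=\sum_{i=0}^ex^{(i)}t^i$ with coefficients in $V$, with the action $(\sigma x)(t)=x(t+1)$. Since $e<p$, the operator $\delta$ lowers the degree of a non-constant polynomial by exactly one. Hence $\delta^{e+1}M=0$, and the kernel of $\delta$ is the space $V$ of the constants.

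Given an alternating map $\beta\colon V\times V\to W$, we put
$$b(x,y)=\beta(x^{(0)},y^{(0)})-4\beta(x^{(e-1)},y^{(e-1)}).$$
On the constants we have $\omega=2\beta$. On the other hand, $\sigma^i(vt^e)=v(t+i)^e$ and $2e=1$ in $\F_p$, so for $v,w\in V$ and $i\in\F_p$
$$b(\sigma^i(vt^e),\sigma^i(wt^e))=(i^{2e}-4e^2i^2)\,\beta(v,w)=(i^{p+1}-i^2)\,\beta(v,w)=0.$$
So Proposition~\ref{prop:abelian}(i) applies to $X=Vt^e$, which has dimension $n$.
\end{example}

\section{Groups of small normal rank}
\label{sec:main}

We can now state our main result.

\begin{theo}
\label{teo:main}
Let $q>1$ be a power of the prime $p$, and let $m,n,s$ be positive integers such that
\begin{equation}
\label{eq:hyp}
m<n\qquad\text{and}\qquad 2n+4\le m(s-2).
\end{equation}
Then there is a group $G=P\rtimes C$, where $C$ is cyclic of order $q$ and $P$ has order $p^{q(n+s)}$ and class at most two, with the following properties.
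\begin{enumerate}[label=(\roman*)]
\item $P$ has an elementary abelian normal subgroup of rank $\lfloor q/2\rfloor n+qs$.
\item Every abelian normal subgroup of $G$ is contained in $P$ and has order at most $p^{m+qs}$.
\end{enumerate}
\end{theo}

The proof is given in Section~\ref{sec:proof}.

\begin{remark}
Take $p=q=2$ and $(m,n,s)=(12,46,10)$. We get a group of order $2^{113}$ with an elementary abelian subgroup of order $2^{66}$, in which every abelian normal subgroup has order at most $2^{32}$. This already answers Questions (A) and (B).

All the groups of the theorem have derived length at most three. By \cite{Gil70}, a negative answer to (B) is not possible in derived length two.
\end{remark}

\subsection{The order of growth}

Let $f_p(k)$ be the largest value of $\rk(G)$ among the finite $p$-groups with $\nr(G)\le k$. Let $g_p(k)$ be the largest value of $\log_p|B|$, where $B$ is an abelian subgroup of a finite $p$-group whose abelian normal subgroups have order at most $p^k$. Questions (A) and (B) ask whether these functions are at most $2k$.

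\begin{corollary}
\label{cor:asymptotic}
Fix a prime $p$. As $k\to\infty$, there are $p$-groups of rank at least $(\frac1{16}-o(1))k^2$ whose abelian normal subgroups have order at most $p^k$. Consequently,
$$\Bigl(\frac1{16}-o(1)\Bigr)k^2\le f_p(k)\le\frac{k^2}4+2k,\qquad
\Bigl(\frac1{16}-o(1)\Bigr)k^2\le g_p(k)\le\frac{k(k+1)}2.$$
\end{corollary}
\begin{proof}
Let $q$ be the largest power of $p$ not exceeding $\sqrt k$, and put
\begin{equation}
\label{eq:parameters}
s=\Bigl\lfloor\frac k{2q}\Bigr\rfloor,\qquad m=k-qs,\qquad n=\Bigl\lfloor\frac{m(s-2)}2\Bigr\rfloor-2.
\end{equation}
Both $q$ and $s$ tend to infinity with $k$. Hence $qs\sim k/2$, $m\sim k/2$ and $n\sim ms/2$, and \eqref{eq:hyp} holds for large $k$. Theorem~\ref{teo:main} applies with $m+qs=k$, and
$$\lfloor q/2\rfloor\,n\sim\frac{m\cdot qs}4\sim\frac{k^2}{16}.$$

The upper bound for $f_p$ is given by the results of \cite{Pat74} and \cite{HPPS23} recalled in the Introduction. The one for $g_p$ holds because a $p$-group with a maximal abelian normal subgroup of order at most $p^k$ has order at most $p^{k(k+1)/2}$ (see \cite[III.7.3]{Hup67}).
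\end{proof}

The next corollary is uniform in $p$. It also shows that the normal rank can increase quadratically on passing to a maximal subgroup.

\begin{corollary}
\label{cor:uniform}
Let $p$ be a prime and let $k\ge30p$. There is a finite $p$-group $G$ whose abelian normal subgroups have order at most $p^k$, and which has a subgroup $P$ of index $p$ with $\nr(P)>k^2/30$. In particular, $f_p(k)>2k$ and $g_p(k)>2k$.
\end{corollary}
\begin{proof}
Take $q=p$, and define $s,m,n$ by \eqref{eq:parameters}. Then
$$s\ge15,\qquad m\ge\frac k2,\qquad n\ge\frac{m(s-2)}2-\fr52>m,$$
so \eqref{eq:hyp} holds. We also have $p(s-2)>k/2-3p\ge2k/5$ and $\lfloor p/2\rfloor\ge p/3$. Hence
$$\lfloor p/2\rfloor\,n+ps\ \ge\ \frac{m\cdot p(s-2)}6-\frac{5p}6+ps\ >\ \frac16\cdot\frac k2\cdot\frac{2k}5\ =\ \frac{k^2}{30}.$$
The last assertion follows from $k\ge60$.
\end{proof}

\begin{remark}
For $p$ odd and $p>4k-3$, the theorem of Alperin and Glauberman, applied to subgroups of rank $k+1$, gives $f_p(k)=k$. So the condition $k\ge30p$ is optimal up to the constant: the function $f_p$ passes from $k$ to a quantity of order $k^2$ while $k$ runs between two constant multiples of $p$.
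\end{remark}

\subsection{The index of an abelian normal subgroup}

By a theorem of Chermak and Delgado (\cite{CD89}, see \cite[Theorem~1.41]{Isa08}), a finite group $G$ with an abelian subgroup $B$ has a characteristic abelian subgroup of index at most $|G:B|^2$. The exponent cannot be lowered, even if we fix $p$, consider only $p$-groups, and ask only for a normal subgroup.

\begin{corollary}
Let $p$ be a prime and let $\epsilon>0$. There is a finite $p$-group $G$ with an abelian subgroup $B\ne G$ such that $|G:A|\ge|G:B|^{2-\epsilon}$ for every abelian normal subgroup $A$ of $G$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{teo:main} with $q=p^a$, $m=1$, $n=a+1$ and $s=2n+6$, and let $B$ be the subgroup given by (i). Then
$$\log_p|G:B|=\lceil q/2\rceil n+a\le\frac{(q+3)n}2,\qquad \log_p|G:A|\ge qn+a-1\ge qn.$$
It is enough to choose $q$ with $2q/(q+3)\ge2-\epsilon$.
\end{proof}

\subsection{Groups of small class}

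There is no gap in class at most $p$ \cite{AG98}. For $p=q=2$, the groups constructed in Section~\ref{sec:proof} have class at most $4$, by Lemma~\ref{lemma:class}. For odd primes we use Example~\ref{ex:poly}. Here no submodules need to be counted, since the $R$-rank of an isotropic submodule can be bounded directly.

\begin{prop}
\label{prop:class}
Let $p$ be an odd prime and let $s\ge2$. There is a finite $p$-group $G$ of class at most $p+3$ such that $\rk(G)\ge s^2/2$, and every abelian normal subgroup of $G$ has order at most $p^{2ps+1}$.
\end{prop}
\begin{proof}
Let $V$ have dimension $n=\lceil s^2/2\rceil-1$, and let $W$ have dimension $s$. As in \cite{Ols78}, choose an alternating map $\beta\colon V\times V\to W$ uniformly at random. There are at most $p^{n(s+1)}$ subspaces of $V$ of dimension $s+1$, and $\beta$ vanishes on a given one with probability $p^{-s^2(s+1)/2}$. Since $n<s^2/2$, we can fix a $\beta$ that vanishes on none of them.

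Let $G=G(M,b)$ be the group attached to $\beta$ in Example~\ref{ex:poly}. By Lemma~\ref{lemma:class}, with $c=e+1=(p+3)/2$, its class is at most $p+3$. By Proposition~\ref{prop:abelian}(i), $\rk(G)\ge n+ps\ge s^2/2$.

Let $U$ be an isotropic submodule of $M$. The kernel of $\delta$ on $U$ is $U\cap V$, and $\beta$ vanishes on it. By Lemma~\ref{lemma:rank}, $\rank_RU\le s$ and $\dim U\le(e+1)s\le ps$. By Proposition~\ref{prop:abelian}(ii), an abelian normal subgroup $A$ of $G$ satisfies $|A\cap P|\le p^{2ps}$, and $|A:A\cap P|\le p$.
\end{proof}

\begin{remark}
Our results determine the order of growth of $f_p$, but not the constant, which is left between $1/16$ and $1/4$. They do not decide whether a linear bound holds in class $p+1$ or $p+2$. Nor do they cover groups of exponent $p$, since all our groups contain a wreath product $C_p\wr C_p$.
\end{remark}

\section{Proof of Theorem~\ref{teo:main}}
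\label{sec:proof}

We keep the notation of Example~\ref{ex:cycle}. Thus $M=V^q$ has $\Z$-rank $qn$ and $R$-rank $n$, the space $W$ has dimension $s$, and
$$\omega(x,y)=\sum_{j\in\Z/q\Z}\bigl(\beta_j(x_j,y_{j+1})-\beta_j(y_j,x_{j+1})\bigr).$$
We choose the bilinear maps $\beta_j\colon V\times V\to W$ independently and uniformly at random. The map $\omega$ is then far from being a uniformly random alternating map, as it always vanishes on the subspace $X$. We first show that it is random enough on every submodule.

For subspaces $F,F'$ of a vector space $E$, we write $F\wedge F'$ for the subspace of $\Lambda^2E$ spanned by the elements $\xi\wedge\eta$ with $\xi\in F$ and $\eta\in F'$.

\begin{lemma}
\label{lemma:wedge}
Let $E$ be a vector space of dimension $d$ which is the sum of $q\ge2$ subspaces $F_0,\dots,F_{q-1}$, each of dimension $u$. Then
$$L=\sum_{j=1}^{q-1}F_{j-1}\wedge F_j$$
has dimension at least $u(d-1)/2$.
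\end{lemma}
\begin{proof}
Put $S_j=F_0+\dots+F_j$ and $L_j=L\cap\Lambda^2S_j$, so that $L_0\subseteq\dots\subseteq L_{q-1}=L$.

Let $1\le j\le q-1$. Choose a basis $\xi_1,\dots,\xi_u$ of $F_{j-1}$, and elements $\eta_1,\dots,\eta_t$ of $F_j$ whose classes form a basis of $S_j/S_{j-1}$. The $\xi_i$ extend to a basis of $S_{j-1}$, which together with the $\eta_l$ is a basis of $S_j$. Hence the $ut$ elements $\xi_i\wedge\eta_l$ of $L_j$ are linearly independent modulo $\Lambda^2S_{j-1}$. This gives
$$\dim L_j/L_{j-1}\ge u\,(\dim S_j-\dim S_{j-1}),$$
and summing over $j$ we get $\dim L/L_0\ge u(d-u)$.

Now let $w=\dim(F_0\cap F_1)$. The space $L_0$ contains $F_0\wedge(F_0\cap F_1)$, which has dimension $w(u-w)+\binom w2$. Moreover, $d\ge\dim(F_0+F_1)=2u-w$, that is, $d-u\ge(d-w)/2$. Since $0\le w\le u$, we conclude that
\begin{equation*}
\dim L\ \ge\ \frac{u(d-w)}2+w(u-w)+\frac{w(w-1)}2\ =\ \frac{ud+w(u-w)-w}2\ \ge\ \frac{u(d-1)}2.\qedhere
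\end{equation*}
\end{proof}

For an $R$-submodule $U$ of $M$, let $U_0=\{x_0\mid x\in U\}$, a subspace of $V$. We call $\dim U_0$ the \emph{width} of $U$. Since $U$ is invariant under the shift, each of the $q$ projections $M\to V$ maps $U$ onto $U_0$. In particular, $U$ is a submodule of the free module $U_0^q$, and a non-zero submodule has positive width.

\begin{lemma}
\label{lemma:prob}
A submodule $U$ of $M$ of dimension $d$ and width $u$ is isotropic with probability at most $p^{-su(d-1)/2}$.
\end{lemma}
\begin{proof}
Let $E$ be the dual space of $U$. We identify $\Lambda^2E$ with the space of the alternating forms on $U$ by
$$(\xi\wedge\eta)(x,y)=\xi(x)\eta(y)-\xi(y)\eta(x);$$
this is valid in every characteristic. Let $F_j\subseteq E$ be the space of the functionals $x\mapsto\phi(x_j)$, with $\phi\in V^*$. Each $F_j$ has dimension $u$. The $F_j$ span $E$, because an element of $U$ is determined by its components.

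Fix a basis of $W$, and consider one of the $s$ coordinates of $\omega|_{U\times U}$. It depends linearly on the corresponding coordinates of the $\beta_j$, which are independent uniformly random bilinear forms on $V$. The bilinear forms on $V$ are spanned by the products of two linear forms, so the image of this linear map is
$$\sum_{j\in\Z/q\Z}F_j\wedge F_{j+1}.$$
Therefore the coordinate is uniformly distributed in this space, which has dimension at least $u(d-1)/2$ by Lemma~\ref{lemma:wedge}. The $s$ coordinates are independent, and the claim follows.
\end{proof}

The key step is the following proposition, in which the $R$-rank takes the place of the $\Z$-rank.

\begin{prop}
\label{prop:key}
Assume that $2n+4\le m(s-2)$. Then the maps $\beta_j$ can be chosen so that every isotropic $R$-submodule of $M$ has dimension at most $m$.
\end{prop}
\begin{proof}
The composition factors of a finite $R$-module have dimension one. So a submodule of dimension greater than $m$ contains one of dimension $d=m+1$, and it is enough to exclude isotropic submodules of dimension $d$.

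Let $1\le u\le n$. A submodule $U$ of dimension $d$ and width $u$ is determined by the subspace $U_0$ of $V$ and by its position in $U_0^q$. There are at most $p^{un}$ choices for $U_0$. The module $U_0^q$ has $R$-rank $u$, so by Lemma~\ref{lemma:count} it has at most $p^{ud}$ submodules of dimension $d$. Hence there are at most $p^{u(n+m+1)}$ such submodules $U$, whatever $q$ is.

The hypothesis can be written as $sm/2\ge n+m+2$. By Lemma~\ref{lemma:prob}, the probability that some submodule of dimension $d$ is isotropic is therefore at most
\begin{equation*}
\sum_{u=1}^{n}p^{u(n+m+1)}\,p^{-sum/2}\ \le\ \sum_{u=1}^{n}p^{-u}\ <\ 1.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Choose the maps $\beta_j$ as in Proposition~\ref{prop:key}, and let $G=G(M,b)=P\rtimes C$. The group $P$ has class at most two and order $|M|\,|Z|=p^{q(n+s)}$.

Property (i) follows from Proposition~\ref{prop:abelian}(i), applied to the subspace $X$ of Example~\ref{ex:cycle}.

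As for (ii), let $A$ be an abelian normal subgroup of $G$, and let $U$ be the image of $A\cap P$ in $M$. By Proposition~\ref{prop:abelian}(ii), $U$ is an isotropic submodule, so $\dim U\le m$ and $|A\cap P|\le p^{m+qs}$.

Suppose that $A$ is not contained in $P$. By Proposition~\ref{prop:abelian}(iii), $U$ contains $(\tau-1)M$ for some $\tau\in C$ of order $t\ge2$. The elements of $M=V^q$ fixed by $\tau$ form a space of dimension $nq/t$, so
$$\dim U\ \ge\ \dim(\tau-1)M\ =\ nq\Bigl(1-\frac1t\Bigr)\ \ge\ n\ >\ m,$$
a contradiction. Hence $A$ is contained in $P$, and $|A|\le p^{m+qs}$.
\end{proof}

\end{document}
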